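\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\Mb}{\ov{\mathcal M}}
\newcommand{\Mgb}{\Mb_{g,n}}
\newcommand{\Mg}{\mathcal M_{g,n}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\PIC}{\mathbf{Pic}}
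\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{One-forms and the Picard group scheme of the moduli stack of stable pointed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fringuelli and Viviani describing the Picard group scheme of the moduli stack of stable pointed curves. The proof works over every base scheme, so it also covers characteristic two in genus at least six, which they left open. The key step is that this stack has no nonzero global $1$-forms in any characteristic. This follows from the sign of one intersection number.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $g,n\geq 0$ with $2g-2+n>0$. We write $\Mgb$ for the moduli stack over $\bbZ$ of stable curves of genus $g$ with $n$ marked points, $\Mg$ for its open substack of smooth curves, and $f_S:\Mgb^S\to S$ for the base change to a scheme $S$. This paper determines the line bundles on $\Mgb^S$ for every $S$.

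We use the notation of \cite{FV}. Put $[n]=\{1,\dots,n\}$. The abelian group $\Lambda_{g,n}$ has generators $\lambda$, $\delta_\irr$ and $\delta_{a,A}$, where $0\leq a\leq g$, $A\subseteq[n]$ and $(a,A)\neq(0,\emptyset),(g,[n])$. Its relations are
\begin{equation}\label{E:rela}
\left\{\begin{aligned}
&\delta_{a,A}=\delta_{g-a,A^c},\\
&10\lambda=\delta_\irr+2\sum_{\{A,A^c\}}\delta_{1,A} &&\text{if } g=2,\\
&12\lambda=\delta_\irr,\qquad \lambda+\sum_{A\ni x}\delta_{0,A}=0 &&\text{if } g=1,\\
&\lambda=\delta_\irr=0,\qquad
\sum_{\substack{z\in A\\ x,y\notin A}}\delta_{0,A}=0,\qquad
\sum_{\substack{x,y\in A\\ z,w\notin A}}\delta_{0,A}=\sum_{\substack{x,z\in A\\ y,w\notin A}}\delta_{0,A} &&\text{if } g=0.
\end{aligned}\right.
\end{equation}
In each relation the letters $x,y,z,w$ that occur range over distinct elements of $[n]$. In genus two, each class $\delta_{1,A}=\delta_{1,A^c}$ is counted once.

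The generators name the \emph{tautological line bundles} on $\Mgb$. Thus $\lambda$ is the determinant of the Hodge bundle, $\delta_{0,\{i\}}=\delta_{g,\{i\}^c}$ is the dual $-\psi_i$ of the $i$-th cotangent line bundle, and the other $\delta$'s are the line bundles of the boundary divisors $\Delta_\irr$ and $\Delta_{a,A}$. These satisfy \eqref{E:rela} (Proposition \ref{P:rel}), so for every $S$ we have a homomorphism
$$P(S):\Lambda_{g,n}\to\Pic(\Mgb^S).$$
Let $\PIC_{\Mgb^S/S}$ be the fppf sheaf associated with the functor $T\mapsto\Pic(\Mgb^T)/f_T^*\Pic(T)$ on $S$-schemes. The maps $P(T)$ induce a homomorphism from the constant group scheme,
$$\Phi^S_{g,n}:\un{\Lambda_{g,n}}_S\to\PIC_{\Mgb^S/S}.$$

\begin{ThmA}
Let $S$ be any scheme.
\begin{enumerate}
\item $\Phi^S_{g,n}$ is an isomorphism.
\item For connected $S$, the natural map $f_S^*\times P(S):\Pic(S)\times\Lambda_{g,n}\to\Pic(\Mgb^S)$ is an isomorphism.
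\end{enumerate}
\end{ThmA}

Over a field this gives the following.

\begin{ThmB}
Let $k$ be any field.
\begin{enumerate}
\item $\Pic(\Mgb^k)\cong\Lambda_{g,n}$, and this group is free of finite rank.
\item $\Pic(\Mg^k)$ has generators $\lambda,\psi_1,\dots,\psi_n$ and the following defining relations: none if $g\geq3$; $10\lambda=0$ if $g=2$; $12\lambda=0$ and $\psi_i=\lambda$ if $g=1$; $\lambda=\psi_i=0$ if $g=0$.
\end{enumerate}
\end{ThmB}

Both theorems are due to Fringuelli and Viviani \cite{FV} when $2$ is invertible on the base or $g\leq5$. The remaining case is left open in \cite[\S6]{FV} and is, as far as we know, new. Earlier results include:
\begin{itemize}
\item Theorem B over $\bbC$ for $g\geq3$, by Arbarello and Cornalba \cite{AC87}, based on work of Harer \cite{Har83};
\item its version with rational coefficients over algebraically closed fields, by Moriwaki \cite{Mor01};
\item Theorem A for $\Mb_{1,1}$, by Fulton and Olsson \cite{FO};
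\item computations in genus $0$ by Keel \cite{Kee92}, for $\mathcal M_2$ by Vistoli \cite{Vis98}, and for $\mathcal M_3$, $\mathcal M_4$, $\mathcal M_5$ by Di Lorenzo \cite{DL}.
\end{itemize}

The main difficulty is to show that, in characteristic $p$, the Picard scheme is reduced and has no $p$-torsion. In \cite{FV} this is done by extending to stacks, through Cartier theory, Raynaud's flatness theorem for $\PIC^\tau$ over the Witt vectors \cite{Ray79}. That theorem is the source of the restriction on $p$. Here we prove instead that
\begin{equation}\label{E:key}
H^0(\Mgb^k,\Omega^1)=0\qquad\text{in every characteristic.}
\end{equation}
The argument is short. By induction on $g$, a global $1$-form restricts to zero on $\Delta_\irr$. Cotangent vectors to the moduli stack are quadratic differentials, so the form gives a section of $2\psi_{n+1}-\delta_\irr$ on $\Mb_{g,n+1}^k$. This section is zero, because $\psi_{n+1}$ is nef and
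$$(2\psi_{n+1}-\delta_\irr)\cdot\psi_{n+1}^{3g-3+n}=\frac{2-12g}{24^g\,g!}<0.$$

Together with simple connectedness, \eqref{E:key} shows that $H^1(\cO)=0$ and that the Picard group is torsion-free. Explicit rational curves show that $\Lambda_{g,n}$ is a direct summand of the Picard group, and Moriwaki's theorem says that the complement is torsion. Finally, $H^1(\cO)=0$ lets us pass from fields to arbitrary bases.

Moriwaki's theorem and the simple connectedness of $\Mgb^{\bbC}$ are inputs to \cite{FV} as well. Besides Raynaud's theorem, we dispense with the representability and structure theory of Picard functors of stacks, the weak Franchetta conjecture, and the integral computations in low genus. The price is the nefness of $\psi_{n+1}$ and one classical integral, which is computed in the Appendix.

Several ideas are borrowed. Induction by restriction to the boundary is the method of Arbarello and Cornalba \cite{AC98}, who justify it topologically. Testing effective divisors against a power of one cotangent class, and the evaluation of $\delta_\irr$ on that power, come from Pandharipande's slope bound \cite{Pan12}. Our test curves are those of Faber and of Gibney, Keel and Morrison \cite[\S2]{GKM}. Moriwaki \cite[\S4]{Mor01} used them to prove linear independence, and we observe that they give a unimodular matrix. The lifting of \'etale covers in \S\ref{S:covers} is Grothendieck's specialization argument, also used in \cite[\S5.4]{FV}. The link between $1$-forms and $p$-torsion goes back to Cartier and Serre \cite{Ser58}.

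Section \ref{S:prel} states the known results that we use. Section \ref{S:taut} constructs and splits the tautological homomorphism. Section \ref{S:field} proves \eqref{E:key} and computes the Picard group over $\ov\bbF_p$. Section \ref{S:main} deduces Theorems A and B.

\begin{convention}
Picard groups are written additively. Sheaves on Deligne--Mumford stacks are taken in the \'etale topology, and $\Omega^1$ denotes differentials over the base field. For a ring $R$ we abbreviate $\Mgb^{\Spec R}$ to $\Mgb^R$.
\end{convention}

\section{Preliminaries}\label{S:prel}

\subsection{The stack $\Mgb$}

The following facts hold over $\bbZ$ and after any base change. See \cite{DM,Knu83}, and for (iv) see \cite[\S2]{HM82} and \cite{Kat00}.

\begin{fact}\label{F:basic}
\leavevmode
\begin{enumerate}[(i)]
\item $\Mgb$ is a smooth and proper Deligne--Mumford stack with geometrically integral fibers. Its boundary $\Delta$ is a relative normal crossings divisor, whose components $\Delta_\irr$ and $\Delta_{a,A}$ have geometrically integral fibers. The fibers of $\Mb_{0,n}$ are rational projective varieties.
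\item The universal curve is $\pi:\Mb_{g,n+1}\to\Mgb$. If $\Sigma$ is the sum of its $n$ marked sections, then $\omega_\pi(\Sigma)=\psi_{n+1}$. Moreover $\pi^*\delta_\irr=\delta_\irr$.
\item For $g\geq1$, the gluing map $\xi:\Mb_{g-1,n+2}\to\Mgb$ is finite with image $\Delta_\irr$. Over the dense open part of $\Delta_\irr$ where the curve has just one node, it is an \'etale double cover.
\item The Kodaira--Spencer map gives an isomorphism $\Omega^1(\log\Delta)\cong\pi_*\big(\omega_\pi^{\otimes2}(\Sigma)\big)$.
\end{enumerate}
\end{fact}

By (i) we have $f_{S*}\cO=\cO_S$ for every $S$. Also, a line bundle on $\Mgb^k$ that becomes trivial over a field extension of $k$ is trivial. Indeed it has a nonzero section by flat base change, and this section vanishes nowhere.

We will use Grothendieck's existence theorem in the following form.

\begin{fact}[{\cite[Thm.~1.4]{Ols05}}]\label{F:exist}
Let $(R,\fm)$ be a complete Noetherian local ring. Restriction is an equivalence from coherent sheaves on $\Mgb^R$ to compatible systems of coherent sheaves on the stacks $\Mgb^{R/\fm^r}$, $r\geq1$.
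\end{fact}

\subsection{Known results over fields}

\begin{fact}\label{F:C}
\leavevmode
\begin{enumerate}[(i)]
\item Every finite \'etale cover of $\Mgb^\bbC$ is trivial.
\item The relations \eqref{E:rela} hold in $\Pic(\Mgb^\bbC)\otimes\bbQ$.
\end{enumerate}
\end{fact}

Part (i) is \cite[Prop.~1.1]{BP}, and reflects the fact that Dehn twists generate the mapping class group. Part (ii) is classical. It appears in \cite[Thm.~2.2]{AC98}, written in terms of $\kappa_1=12\lambda-\Delta+\sum\psi_i$ and in rational cohomology, into which $\Pic\otimes\bbQ$ injects by \cite[Thm.~2.1]{AC98}.

\begin{fact}\label{F:k}
Let $k$ be an algebraically closed field of any characteristic.
\begin{enumerate}[(i)]
\item \textup{\cite[Thm.~0.4]{Kee99}} The line bundle $\psi_{n+1}=\omega_\pi(\Sigma)$ on $\Mb_{g,n+1}^k$ is nef.
\item \textup{\cite{Mor01}} The tautological line bundles span $\Pic(\Mgb^k)\otimes\bbQ$.
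\end{enumerate}
\end{fact}

Moriwaki states (ii) for the coarse moduli space. This makes no difference, since a positive multiple of any line bundle descends to it.

\section{The tautological homomorphism}\label{S:taut}

In this section we check that $P(S)$ is well defined, and that it is split injective over algebraically closed fields.

\begin{prop}\label{P:rel}
The relations \eqref{E:rela} hold in $\Pic(\Mgb)$.
\end{prop}

\begin{proof}
Let $L$ be the difference of the two sides of a relation. Over $\bbC$ it is torsion by Fact \ref{F:C}(ii), hence trivial by Fact \ref{F:C}(i) and the Kummer sequence. So $L$ is trivial over $\bbQ$. As $\Mgb$ is regular, $L$ is then the line bundle of a divisor supported on finitely many closed fibers of $\Mgb\to\Spec\bbZ$. The fiber over a prime $p$ is integral and is the divisor of the function $p$. Hence $L$ is trivial.
\end{proof}

\begin{prop}\label{P:split}
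The group $\Lambda_{g,n}$ is free of finite rank. For every algebraically closed field $k$, the homomorphism $P(k):\Lambda_{g,n}\to\Pic(\Mgb^k)$ has a left inverse.
\end{prop}

\begin{proof}
We will find an ordered finite generating set $B$ of $\Lambda_{g,n}$ and maps $F_b:\bbP^1_k\to\Mgb^k$, for $b\in B$, such that
\begin{equation}\label{E:tri}
\deg F_b^*b=\pm1,\qquad \deg F_b^*b'=0\quad\text{for } b'>b.
\end{equation}
The composite
$$\bbZ^B\twoheadrightarrow\Lambda_{g,n}\xrightarrow{P(k)}\Pic(\Mgb^k)\xrightarrow{(\deg F_b^*)_b}\bbZ^B$$
is then an isomorphism, which proves both assertions.

\smallskip
\un{Step I:} the test curves for the $\delta$'s.

The universal curve over $\Mb_{0,4}^k=\bbP^1_k$ has smooth total space, four disjoint sections of self-intersection $-1$, and three singular fibers with one node each. To attach a \emph{piece} $(a,A;s)$ means to glue $s$ of the sections to $s$ unmarked points of a fixed smooth curve of genus $a$ with markings indexed by $A$. There are two degenerate cases: $(0,\{i\};1)$ means that the section becomes the $i$-th marking, and $(0,\emptyset;2)$ means that two sections are glued to each other. The piece $(0,\emptyset;1)$ will not occur.

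If each section is used once, we get a family of stable curves of genus $\sum(a+s-1)$. On it $\lambda$ has degree $0$, because the only moving part has genus $0$. The degrees of the $\delta$'s are given by the usual rule (compare \cite[\S2]{GKM}):
\begin{itemize}
\item each of the four sections contributes $-1$ to the $\delta$ indexed by the type of the node it forms, or to $\delta_{0,\{i\}}$ if it is the $i$-th marking;
\item each of the three singular fibers contributes $+1$ to the $\delta$ indexed by the type of its new node.
\end{itemize}
This gives the table below, in which $i\neq j$ are chosen elements of $A$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|l|l|l}
genus & generator $b$ & pieces of $F_b$ & nonzero degrees\\ \hline
$g\geq3$ & $\delta_\irr$ & $(g-3,[n];4)$ & $\delta_\irr=-1$\\ \hline
$g\geq2$ & $\delta_{a,A}$, $a\leq g-2$ & $(a,A;1)$, $(g-a-2,A^c;3)$ & $\delta_{a,A}=-1$\\ \hline
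$g=2$ & $\delta_{1,A}$ & $(0,A;2)$, $(0,A^c;2)$ & $\delta_{1,A}=1$, $\delta_\irr=-2$\\ \hline
$g=1$ & $\delta_{0,A}$, $|A|\geq2$ & $(0,\{i\};1)$, $(0,A\setminus\{i\};1)$, & $\delta_{0,A}=1$,\\
 & & $(0,A^c;2)$ & $\delta_{0,\{i\}}=\delta_{0,A\setminus\{i\}}=-1$\\ \hline
$g=0$ & $\delta_{0,A}$, $|A|\geq3$, & $(0,\{i\};1)$, $(0,\{j\};1)$, & $\delta_{0,A}=-1$, and some\\
 & $A\subseteq[n-1]$ & $(0,A\setminus\{i,j\};1)$, $(0,A^c;1)$ & $\delta_{0,A'}$ with $A'\subsetneq A$
\end{tabular}
\end{center}

\smallskip
\un{Step II:} the test curve for $\lambda$, when $g\geq1$.

Over $\bbP^1_k$, with homogeneous coordinates $s,t$, take one of the Weierstrass families
$$\begin{aligned}
y^2+sxy&=x^3+t^4x, & c_4&=s^4-48t^4, & \mathrm{disc}&=t^8(s^4-64t^4) &&\text{if }2\neq0\text{ in }k,\\
y^2+sxy+t^3y&=x^3, & c_4&=s(s^3-24t^3), & \mathrm{disc}&=t^9(s^3-27t^3) &&\text{if }3\neq0\text{ in }k.
\end{aligned}$$
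Its Hodge bundle is $\cO(1)$. Its fibers are stable, since $c_4$ and the discriminant have no common zero. If $(g,n)\neq(1,1)$, glue to the zero section a fixed curve of genus $g-1$ carrying all the markings. This defines $F_\lambda$, and $\deg F_\lambda^*\lambda=1$.

\smallskip
\un{Step III:} the set $B$.

Let $B$ consist of the generators listed in the second column for the given genus, each taken once, together with $\lambda$ if $g\geq1$. Order $B$ so that $\lambda$ comes last and, if $g\leq1$, so that $|A|$ is nondecreasing. Then \eqref{E:tri} holds.

It remains to see that $B$ generates $\Lambda_{g,n}$. If $g\geq3$, then $B$ contains every generator, because $a\leq g-2$ or $g-a\leq g-2$. If $g=2$, only $\delta_\irr$ is missing, and if $g=1$, only $\delta_\irr$ and the $\delta_{0,\{x\}}$ are missing. In both cases \eqref{E:rela} expresses them in terms of $B$. If $g=0$, write every $\delta_{0,A}$ with $A\subseteq[n-1]$. The relation $\sum_{z\in A,\ x,y\notin A}\delta_{0,A}=0$ with $z=n$ expresses $\delta_{0,\{x,y\}}$ in terms of $B$. The same relation with $y=n$ then does so for $\delta_{0,\{z\}}$.
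\end{proof}

\section{The Picard group of $\Mgb^k$}\label{S:field}

This section proves the following theorem, with one subsection for each part.

\begin{teo}\label{T:field}
Let $k$ be an algebraically closed field.
\begin{enumerate}
\item $H^0(\Mgb^k,\Omega^1)=0$.
\item If $k=\ov\bbF_p$, then $H^1(\Mgb^k,\bbZ/m)=0$ for every $m\geq1$.
\item If $k=\ov\bbF_p$, then $H^1(\Mgb^k,\cO)=0$ and $P(k):\Lambda_{g,n}\to\Pic(\Mgb^k)$ is an isomorphism.
\end{enumerate}
\end{teo}

\subsection{Global one-forms}

\begin{lem}\label{L:noneff}
If $g\geq1$, the line bundle $2\psi_{n+1}-\delta_\irr$ on $\Mb_{g,n+1}^k$ has no nonzero section.
\end{lem}

\begin{proof}
Put $\psi=\psi_{n+1}$ and $a_g=1/(24^g\,g!)$, and let $d=3g-2+n$ be the dimension of $\Mb_{g,n+1}^k$. Over $\bbC$, Fact \ref{F:basic}(iii) and Lemma \ref{L:int} give
\begin{equation}\label{E:neg}
(2\psi-\delta_\irr)\cdot\psi^{d-1}
=2\int_{\Mb_{g,n+1}}\psi^d-\frac12\int_{\Mb_{g-1,n+3}}\psi^{d-1}
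=2a_g-\frac{a_{g-1}}2=(2-12g)\,a_g<0.
\end{equation}

To transfer this to $k$, choose a finite surjection $Z\to\Mb_{g,n+1}$ from an integral scheme \cite[Thm.~16.6]{LMB}. Then $Z$ is proper and flat over $\bbZ$, with fibers of pure dimension $d$. Intersection numbers of line bundles are constant in proper flat families, so $(2\psi-\delta_\irr)\cdot\psi^{d-1}\cdot[Z_k]<0$ by \eqref{E:neg}.

Suppose that there is a nonzero section. Every irreducible component of $Z_k$ maps onto $\Mb_{g,n+1}^k$, so the section cuts an effective, possibly empty, divisor on each reduced component. Since $\psi$ is nef by Fact \ref{F:k}(i), Kleiman's theorem shows that $\psi^{d-1}$ has nonnegative degree on these divisors. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:field}(1)]
We argue by induction on $g$, for all $n$ at once. For $g=0$ the claim holds because $\Mb_{0,n}^k$ is rational and $H^0(\Omega^1)$ is a birational invariant of smooth projective varieties.

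Let $g\geq1$ and let $\eta$ be a global $1$-form on $\Mgb^k$. By induction, $\xi^*\eta=0$. At a general point of $\Delta_\irr$, choose \'etale coordinates $t,x_1,x_2,\dots$ in which the boundary is $\{t=0\}$, and write $\eta=u\,dt+\sum v_j\,dx_j$. By Fact \ref{F:basic}(iii), the vanishing of $\xi^*\eta$ implies that $t$ divides every $v_j$. Therefore
$$\eta=t\Big(u\,\frac{dt}t+\sum_j\frac{v_j}t\,dx_j\Big).$$
So $\eta$, viewed as a section of the vector bundle $\Omega^1(\log\Delta)\supseteq\Omega^1$, vanishes along the integral divisor $\Delta_\irr$. By Fact \ref{F:basic}(ii),(iv) and the projection formula, $\eta$ lies in
$$\begin{aligned}
H^0\big(\Mgb^k,\Omega^1(\log\Delta)(-\Delta_\irr)\big)
&=H^0\big(\Mb_{g,n+1}^k,\,2\psi_{n+1}-\Sigma-\delta_\irr\big)\\
&\subseteq H^0\big(\Mb_{g,n+1}^k,\,2\psi_{n+1}-\delta_\irr\big).
\end{aligned}$$
The last group is zero by Lemma \ref{L:noneff}.
\end{proof}

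\subsection{\'Etale covers}\label{S:covers}

\begin{proof}[Proof of Theorem \ref{T:field}(2)]
It suffices to show that every surjective finite \'etale morphism $\cY_k\to\Mgb^k$ has a section. Let $W$ be the ring of Witt vectors of $k$, with fraction field $K$. Finite \'etale covers lift uniquely along nilpotent thickenings. By Fact \ref{F:exist}, these lifts come from a finite morphism $\cY\to\Mgb^W$. It is \'etale along the closed fiber, hence everywhere by properness.

The field $\ov K$ is algebraically closed, of characteristic zero and of the cardinality of the continuum, so it is isomorphic to $\bbC$. By Fact \ref{F:C}(i), the cover has a section over $\Mgb^{K'}$ for some finite extension $K'/K$. The valuation ring $W'$ of $K'$ has residue field $k$. Since $\Mgb^{W'}$ is normal and the cover is finite, the section extends over $\Mgb^{W'}$. Its restriction to the closed fiber is a section of $\cY_k$.
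\end{proof}

\subsection{Torsion and first-order deformations}

\begin{proof}[Proof of Theorem \ref{T:field}(3)]
On a smooth $k$-scheme, a function with zero differential is a $p$-th power. So on $\Mgb^k$ we have exact sequences
$$1\to\cO^*\xrightarrow{F}\cO^*\xrightarrow{d\log}\Omega^1,
\qquad
0\to\cO\xrightarrow{F}\cO\xrightarrow{d}\Omega^1,$$
where $F(u)=u^p$. In both, the cokernel of $F$ is a subsheaf of $\Omega^1$, so it has no nonzero global section by part (1). Hence $F$ is injective on $H^1(\cO^*)=\Pic(\Mgb^k)$ and on $H^1(\cO)$.

A finite-dimensional $k$-vector space with an injective $p$-linear endomorphism is spanned by fixed vectors \cite[\S14]{Mum70}. By the Artin--Schreier sequence, the vectors of $H^1(\cO)$ fixed by $F$ come from $H^1(\bbZ/p)$, which is zero by part (2). Thus $H^1(\cO)=0$.

The injectivity of $F$ on $\Pic(\Mgb^k)$ says that this group has no $p$-torsion. For a prime $\ell\neq p$ it has no $\ell$-torsion, by the Kummer sequence and part (2). On the other hand, Proposition \ref{P:split} gives $\Pic(\Mgb^k)=\Lambda_{g,n}\oplus N$, and $N$ is a torsion group by Fact \ref{F:k}(ii). Hence $N=0$.
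\end{proof}

\section{Proof of the Main Results}\label{S:main}

It remains to pass from the fields $\ov\bbF_p$ to arbitrary schemes.

\begin{lem}\label{L:local}
Let $T$ be a scheme and $L$ a line bundle on $\Mgb^T$. Then $T$ is covered by open subsets $U$ such that the restriction of $L$ to $\Mgb^U$ lies in the image of $P(U)$.
\end{lem}

\begin{proof}
We may assume that $T=\Spec R$. Since $\Mgb$ is of finite presentation over $\bbZ$, the bundle $L$ is defined over a finitely generated subring of $R$. So we may also assume that $R$ is finitely generated over $\bbZ$. It is enough to find such a $U$ around each maximal ideal $\fm$.

The field $\kappa=R/\fm$ is finite. By Theorem \ref{T:field}(3) we have $H^1(\Mgb^\kappa,\cO)=0$. By the same result, after twisting by an element of $\Lambda_{g,n}$ we may assume that $L$ is trivial over $\ov\kappa$, and hence over $\kappa$. Flatness gives exact sequences
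$$0\to(\fm^r/\fm^{r+1})\otimes_\kappa\cO_{\Mgb^\kappa}\to L/\fm^{r+1}L\to L/\fm^rL\to0.$$
A trivializing section of $L/\fm L$ therefore lifts successively to every $L/\fm^rL$. By Fact \ref{F:exist} it lifts to an element of
$$H^0(\Mgb^{\widehat R},L)=H^0(\Mgb^R,L)\otimes_R\widehat R,$$
where $\widehat R$ is the $\fm$-adic completion. So some section of $L$ over $\Mgb^R$ has nonzero restriction to $\Mgb^\kappa$, and this restriction vanishes nowhere. By properness, the zero locus of the section has closed image in $T$. The complement $U$ of this image contains $\fm$, and $L$ is trivial on $\Mgb^U$.
\end{proof}

\begin{proof}[Proof of Theorem A]
For a scheme $T$, let $\un{\Lambda_{g,n}}(T)$ be the group of locally constant functions $T\to\Lambda_{g,n}$. We claim that the natural homomorphism
\begin{equation}\label{E:all}
\Pic(T)\times\un{\Lambda_{g,n}}(T)\to\Pic(\Mgb^T)
\end{equation}
is bijective.

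Suppose that $(M,c)$ is in the kernel. Proposition \ref{P:split}, applied to the geometric fibers, gives $c=0$. Then $M=f_{T*}f_T^*M$ is trivial.

Now let $L\in\Pic(\Mgb^T)$. The elements of $\Lambda_{g,n}$ provided by Lemma \ref{L:local} agree on nonempty overlaps, again by Proposition \ref{P:split}. They define a locally constant function $c$, and $L'=L-c$ is trivial locally on $T$. Since $f_{T*}\cO=\cO_T$, the sheaf $f_{T*}L'$ is invertible and $f_T^*f_{T*}L'\to L'$ is an isomorphism. This proves the claim.

Part (2) is the case $T=S$ of \eqref{E:all}. The claim also shows that the functor $T\mapsto\Pic(\Mgb^T)/f_T^*\Pic(T)$ on $S$-schemes is represented by $\un{\Lambda_{g,n}}_S$. In particular it is already an fppf sheaf, and part (1) follows.
\end{proof}

\begin{proof}[Proof of Theorem B]
Part (1) follows from Theorem A(2) and Proposition \ref{P:split}. As $\Mgb^k$ is smooth, $\Pic(\Mg^k)$ is the quotient of $\Pic(\Mgb^k)$ by the classes of the components of the boundary. Setting these classes equal to zero in \eqref{E:rela} gives part (2).
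\end{proof}

\section{Appendix: the one-point integral}

We used the following well-known formula in \eqref{E:neg}. It is often quoted from the Witten--Kontsevich theorem, but it has a direct proof. We reproduce the one given in \cite[\S4]{Far09}. Here we work over $\bbC$, with rational Chow groups.

\begin{lem}\label{L:int}
If $m\geq1$, $2g-2+m>0$, and $\psi$ is any one of the cotangent classes on $\Mb_{g,m}$, then
$$\int_{\Mb_{g,m}}\psi^{3g-3+m}=\frac1{24^g\,g!}.$$
\end{lem}

\begin{proof}
By the string equation the integral does not depend on $m$. It equals $1$ on $\Mb_{0,3}$ and $\deg\lambda=1/24$ on $\Mb_{1,1}$. So let $g\geq2$ and $m=1$. Let $\bbE$ be the Hodge bundle and $L$ the cotangent line bundle. Evaluation of differentials at the marked point is a section $e$ of $\bbE^\vee\otimes L$.

By Riemann--Roch, $e$ vanishes at $(C,x)$ exactly when $h^0(\cO_C(x))=2$. A nonconstant section of $\cO_C(x)$ maps the component $R$ through $x$ isomorphically onto $\bbP^1$. It is constant on each connected component of $\ov{C\setminus R}$, so each of these meets $R$ only once. Thus the zero locus of $e$ lies in $Z_2\cup\dots\cup Z_g$, where $Z_r$ is the union of the images of the gluing maps
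$$\Mb_{0,r+1}\times\Mb_{g_1,1}\times\dots\times\Mb_{g_r,1}\to\Mb_{g,1},
\qquad g_i\geq1,\quad \textstyle\sum g_i=g.$$
On such a product, $\psi$ comes from the first factor, which has dimension $r-2$. Hence $\psi^{g-2}$ annihilates every cycle supported on $Z_r$ with $r<g$.

The locus $Z_g$ is irreducible of codimension $g$. Its general point is a smooth rational curve $R$ with smooth elliptic tails $E_1,\dots,E_g$. This point is a zero of $e$ and lies on no other $Z_r$. We check that $e$ is transverse to the zero section there. Smooth only the $i$-th node, by realizing $E_i\cup R$ as the central fiber of the blow-up of $E_i\times\Spec\bbC[[t]]$ at a closed point. The differentials supported on the tails $E_j$, $j\neq i$, vanish identically along the marked section. The pull-back of the invariant differential of $E_i$ vanishes to order exactly one along the exceptional curve $R$, hence along the marked section. These $g$ deformations show that the derivative of $e$ has rank $g$.

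It follows that $\psi^{g-2}c_g(\bbE^\vee\otimes L)=\psi^{g-2}[Z_g]$. Mumford's relation $c(\bbE)c(\bbE^\vee)=1$ \cite[\S5]{Mum83} gives $\psi^{2g}=c_g(\bbE\otimes L)\,c_g(\bbE^\vee\otimes L)$. The gluing map onto $Z_g$ has degree $g!$, and it pulls $\bbE$ back to the direct sum of the Hodge line bundles $\lambda^{(i)}$ of the tails. Therefore
\[
\int_{\Mb_{g,1}}\psi^{3g-2}
=\frac1{g!}\int_{\Mb_{0,g+1}\times(\Mb_{1,1})^g}\psi^{g-2}\prod_{i=1}^g\big(\psi+\lambda^{(i)}\big)
=\frac1{24^g\,g!}.\qedhere
\]
\end{proof}

\end{document}
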